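\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\io}{\ensuremath{(\infty,1)}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Psh}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
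\newcommand{\Glo}{\mathrm{Glo}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\tprod}{{\textstyle\prod}}

\title{Completeness of type theory for equivariant homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that intensional type theory is complete for the genuine equivariant homotopy theory of the infinite cyclic group: a type has a term exactly when it has a fixed point in every model in $\ZZ$-spaces.
In fact every countable locally cartesian closed \io-category, such as the one presented by homotopy type theory, is a full subcategory of $\ZZ$-spaces closed under finite limits and dependent products.
Completeness also holds for global homotopy theory, but it fails for diagrams on any nonempty inverse EI \io-category.
For a Lie group with finitely many components, it holds if and only if the group is not compact.
\end{abstract}

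\maketitle

\section{Introduction}\label{sec:intro}

\emph{Homotopy type theory}~\cite{hottbook} is a way of reasoning about spaces whose conclusions transport to other homotopy theories.
Equivariant homotopy theory was an early target for this transport.
Shulman~\cite{shulman:ei} built models with univalent universes in diagrams on any \emph{inverse EI} \io-category, and thereby in $G$-spaces for every compact Lie group $G$; he later did the same for all \io-toposes~\cite{shulman:toposes}.
So whatever can be constructed in type theory can be constructed equivariantly.

Our subject is the converse.
Type theory is complete for the class of \emph{all} locally cartesian closed \io-categories~\cite{kapulkin}, and is now known to be their internal language~\cite{cherradi,petrowitsch}; for the versions with universes see~\cite{maruyama,petrowitsch}.
But that class contains the syntax itself, so this does not tell a homotopy theorist which familiar constructions have a synthetic counterpart.
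For that, one wants completeness for a homotopy theory that is studied for its own sake.
Spaces will not do, since they validate classical principles such as Peirce's law.

I will show that equivariance is the only obstruction, and that a single group detects it.
\emph{A type of intensional Martin-L\"of type theory has a term if and only if it has a fixed point in every model in genuine $\ZZ$-spaces} (Theorem~\ref{thm:complete}).
Indeed, each countable theory has one model in which the fixed-point space of every type is its $\infty$-groupoid of terms.
Behind this is an embedding theorem in the style of Freyd and Mitchell: every countable locally cartesian closed \io-category embeds in $\ZZ$-spaces, fully faithfully and preserving finite limits and dependent products (Theorem~\ref{thm:embedding}).
If $\ZZ$ is replaced by a large enough free abelian group, every \io-topos embeds in this way.

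The groups for which completeness holds are essentially those that~\cite{shulman:ei} leaves out.
For diagrams on a nonempty inverse EI \io-category, the valid statements are not even arithmetically definable (Theorem~\ref{thm:inverse}).
For a large class of Lie groups, including those with finitely many components and all discrete linear, soluble or locally finite groups, this is the only way to fail: \emph{type theory is complete for $G$-spaces if and only if $\cO_G\op$ is not inverse EI} (Theorem~\ref{thm:dichotomy}).
Moreover, although no compact Lie group suffices, type theory is complete for the global homotopy theory that combines them all.

In these results, dependent sums, dependent products and identity types have their standard meanings.
Universes and (higher) inductive types may be present in the theory, but they are interpreted in the manner of Henkin~\cite{henkin}; for instance, a univalent universe becomes a subobject of an object classifier.
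This restriction is unavoidable.
If even the empty type is required to be standard, no recursive axiomatization is complete for any Lie group (Theorem~\ref{thm:empty}).

There are two close precedents.
L\"auchli~\cite{lauchli} proved that intuitionistic predicate logic is complete for permutation-invariant realizers, and Harnik and Makkai~\cite{hm,makkai} recast this in terms of $\ZZ$-sets; see~\cite{helfer} for a related semantics of first-order logic in spaces.
I take from L\"auchli the idea of encoding a Kripke frame in the subgroups of $\ZZ$ by means of primes.
However, the direct analogue of his theorem, using spaces with a homotopy action, is false for dependent type theory (\S\ref{sec:borel}), and genuine fixed points are needed to repair it.
The second precedent is the Kripke completeness of \emph{extensional} type theory, due to Awodey and Rabe~\cite{ar}.
Like the topological completeness theorem of~\cite{ab}, it composes a Yoneda embedding with a covering theorem for toposes~\cite{bm}.
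We follow that outline, but our coverings must be locally contractible rather than locally connected, and must be carried by an orbit category.

After fixing terminology in \S\ref{sec:prelim}, we introduce in \S\ref{sec:resolutions} a lifting property for functors that makes restriction of presheaves preserve dependent products.
In \S\ref{sec:orbits} we produce such functors out of orbit categories, and in \S\ref{sec:completeness} we deduce the embedding and completeness theorems.
The negative results and the classification of groups are in \S\ref{sec:inverse}, and \S\ref{sec:examples} gives examples.
We use the basic theory of quasicategories~\cite{htt} throughout, while type-theoretic syntax is needed only in the last two sections.

\section{Preliminaries}\label{sec:prelim}

\subsection{Presheaves}

By an \io-category we mean a quasicategory, and $\kappa$ always denotes an infinite cardinal.
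An \io-category has \textbf{size at most $\kappa$} if it is equivalent to one with at most $\kappa$ simplices; when $\kappa=\aleph_0$ we call it \textbf{countable}.
We write $\cS$ for spaces, $\Psh(\cI)$ for presheaves of spaces on $\cI$, and $y$ for the Yoneda embedding.
We freely use the equivalence $\Psh(\cI)/X\simeq\Psh(\cI/X)$, where $\cI/X$ is the \io-category of elements, and we identify subterminal presheaves with sieves.

A functor between locally cartesian closed \io-categories is an \textbf{lcc functor} if it preserves finite limits and dependent products, and an \textbf{embedding} if it is also fully faithful.
For example, pullback functors between slices are lcc.

\begin{lem}\label{lem:dense}
Let $\cE$ be locally cartesian closed, and let $\cC\subseteq\cE$ be a small full subcategory whose restricted Yoneda functor $N:\cE\to\Psh(\cC)$ is fully faithful.
Then $N$ is an embedding.
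\end{lem}
\begin{proof}
It preserves limits.
Given $Z\to Y\xrightarrow{p}X$ and a map $c\to X$ with $c\in\cC$, we have
\[ \Map_{NX}(yc,N\Pi_pZ)\simeq\Map_Y(c\times_XY,Z)\simeq\Map_{NY}(yc\times_{NX}NY,NZ), \]
so the comparison map $N\Pi_pZ\to\Pi_{Np}NZ$ is an equivalence.
\end{proof}

A full subcategory $\cL\subseteq\cI$ is a \textbf{cosieve} if every morphism with domain in $\cL$ has its codomain in $\cL$.

\begin{lem}\label{lem:cosieve}
If $j:\cL\to\cI$ is the inclusion of a cosieve, then right Kan extension $j_*:\Psh(\cL)\to\Psh(\cI)$ is an embedding.
Its essential image consists of the presheaves that are contractible at every object outside $\cL$.
\end{lem}
\begin{proof}
Since $j$ is fully faithful, so is $j_*$.
No object of $\cL$ maps to an object outside $\cL$, so the limit formula for $j_*$ gives the description of the image.
Finally, $j_*$ has a left adjoint $j^*$ that preserves pullbacks.
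Hence for $Z\to Y\xrightarrow{p}X$ in $\Psh(\cL)$ and any $W\to j_*X$ we have
\[ \Map_{j_*X}(W,j_*\Pi_pZ)\simeq\Map_Y(j^*W\times_XY,Z)\simeq\Map_{j_*Y}(W\times_{j_*X}j_*Y,j_*Z).\qedhere \]
\end{proof}

\subsection{Theories and models}

By \emph{type theory} we mean intensional Martin-L\"of type theory with a unit type, dependent sums, dependent products with the $\eta$-rule, identity types, and function extensionality.
A \textbf{theory} is a contextual category with this structure, as in~\cite{kl}.
It may have any further structure; for instance, the syntax of~\cite{hottbook} is a countable theory.
We write $LT$ for the \io-categorical localization of a theory $T$ at its homotopy equivalences.
If $T$ has at most $\kappa$ morphisms, then $LT$ has size at most $\kappa$, by the small object argument.

\begin{thm}[{\cite[Theorem 5.3]{kapulkin}; see also~\cite{kl} and~\cite[\S7.6]{cisinski}}]\label{thm:kapulkin}
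The \io-category $LT$ is locally cartesian closed, and morphisms of theories induce lcc functors.
The functor $T\to LT$ takes the unit type, substitution, dependent sums, dependent products and identity types to the terminal object, pullback, composition, dependent products and diagonals.
For a closed type $A$, the set $\pi_0\Map_{LT}(1,A)$ is the set of closed terms of $A$ modulo propositional equality.
\end{thm}

We call $\Map_{LT}(1,A)$ the \textbf{space of terms} of $A$.
A \textbf{model} of $T$ in a locally cartesian closed \io-category $\cE$ is an lcc functor $LT\to\cE$.

A \textbf{signature} is a finite list of declarations of type and term constants, each of which may depend on the earlier ones.
Axioms are included as term constants.
A signature freely generates a countable theory, and a \textbf{statement} is a signature together with a closed type of that theory.
A statement is \textbf{provable} if its type has a closed term.
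The provable statements are recursively enumerable.

\begin{defn}\label{defn:valid}
A statement $A$ is \textbf{valid} in $\cE$ if, for every $X\in\cE$ and every model $F$ of its signature in $\cE/X$, the map $F(A)\to X$ has a section.
Type theory is \textbf{complete} for $\cE$ if every statement valid in $\cE$ is provable.
\end{defn}

The object $X$ allows the constants to depend on parameters, as is usual in the internal logic of a topos.
Provable statements are evidently valid.

\begin{rmk}
A strict interpretation of a signature in a type-theoretic model category, as in~\cite{shulman:ei}, induces a model in our sense.
Up to equivalence the converse also holds.
The theory generated by a signature is cofibrant, and every theory is fibrant, in the semi-model structure of~\cite{kl}; and $L$ is a Dwyer--Kan equivalence onto locally cartesian closed \io-categories, assuming enough inaccessible cardinals~\cite[Theorem 5.33]{petrowitsch} (see also~\cite{cherradi}).
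Thus validity can be read in either way.
None of our proofs use this.
\end{rmk}

\section{Resolutions}\label{sec:resolutions}

The following condition resembles the approximation property used in~\cite[\S7.6]{cisinski}, imposed on finite diagrams rather than on objects.

\begin{defn}\label{defn:resolution}
A functor $\phi:\cI\to\cC$ between small \io-categories is a \textbf{resolution} if, for every finite poset $J$ and every $s:J\to\cI$, the induced functor
\[ \Fun(J,\cI)/s\longrightarrow\Fun(J,\cC)/\phi s \]
is essentially surjective.
\end{defn}

That is, every map of diagrams $X\to\phi s$ is equivalent, over $\phi s$, to the image of some map $t\to s$.

\begin{lem}\label{lem:closure}
Composites of resolutions are resolutions.
If $\phi:\cI\to\cC$ is a resolution, then so is $\phi_x:\cI/x\to\cC/\phi x$ for every $x\in\cI$.
\end{lem}
\begin{proof}
The first claim is immediate.
For the second, the slice of $\Fun(J,\cI/x)$ over a diagram is equivalent to the slice of $\Fun(J,\cI)$ over its underlying diagram, and likewise for $\cC$.
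\end{proof}

We write $J^\rhd$ for the poset obtained from $J$ by adding a greatest element $\infty$.
The next lemma is standard.

\begin{lem}\label{lem:contractible}
Let $\cK$ be an \io-category.
Suppose that for every finite poset $J$ and every $u:J\to\cK$ there are a functor $v:J^\rhd\to\cK$ and a natural transformation $v|_J\to u$.
Then $\cK$ is weakly contractible.
\end{lem}
\begin{proof}
Taking $J=\emptyset$ shows that $\cK$ is nonempty.
A map $\partial\Delta^{n+1}\to\mathrm{Ex}^\infty\cK$ factors through $\mathrm{Ex}^m\cK$ for some $m\ge1$, and so is represented by a map $\mathrm{Sd}^m\partial\Delta^{n+1}\to\cK$.
The domain of the latter is the nerve of a finite poset $J$.
Since $J^\rhd$ is weakly contractible, the hypothesis makes this map nullhomotopic.
\end{proof}

\begin{thm}\label{thm:restriction}
If $\phi:\cI\to\cC$ is a resolution, then $\phi^*:\Psh(\cC)\to\Psh(\cI)$ is an lcc functor.
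If moreover $\cI$ has a terminal object that is preserved by $\phi$, then $\phi^*$ is an embedding.
\end{thm}
\begin{proof}
We first assume that $\phi$ preserves a terminal object $1$, and show that $\phi^*$ is fully faithful.
Both $\phi^*$ and its left adjoint $\phi_!$ preserve colimits, so it suffices to show that the counit $\phi_!\phi^*yc\to yc$ is an equivalence for each $c\in\cC$.
Let $\cA=\cI\times_\cC\cC/c$, with projection $\pi:\cA\to\cC/c$.
The presheaf $yc$ is the colimit of $\cC/c\to\cC\to\Psh(\cC)$, and the counit is the canonical map to it from the colimit of the restriction of this diagram along $\pi$.
So it suffices to show that $\pi$ is cofinal.
By~\cite[Theorem 4.1.3.1]{htt}, this means that the comma \io-category $f/\pi$ is weakly contractible for each $f\in\cC/c$.

We apply Lemma~\ref{lem:contractible}.
A functor $u:J\to f/\pi$ consists of a functor $\tilde s:J\to\cA$ and a cone from $f$ to $\pi\tilde s$.
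Let $s:J\to\cI$ be the diagram underlying $\tilde s$, and extend it to $s^\rhd:J^\rhd\to\cI$ by sending $\infty$ to $1$.
Extend $\pi\tilde s$ to $\tilde X:J^\rhd\to\cC/c$ by sending $\infty$ to the terminal object $\mathrm{id}_c$, and let $X:J^\rhd\to\cC$ be the underlying diagram.
Then $X|_J=\phi s$.
Since $\phi(1)$ is terminal, the identity of $\phi s$ extends to a map $X\to\phi s^\rhd$.

As $\phi$ is a resolution, there are a map $\beta:t\to s^\rhd$ in $\Fun(J^\rhd,\cI)$ and an equivalence $e:\phi t\simeq X$ over $\phi s^\rhd$.
The pair $(t,e)$ defines a functor $\tilde t:J^\rhd\to\cA$ with $\pi\tilde t\simeq\tilde X$.
Because $e$ lies over $\phi s^\rhd$, we have $e|_J\simeq\phi\beta|_J$.
Hence $\beta|_J$ lifts to a map $\tilde t|_J\to\tilde s$ whose image under $\pi$ is the restriction of the equivalence $\pi\tilde t\simeq\tilde X$.
Finally, the given cone from $f$ to $\tilde X|_J$ extends to a cone from $f$ to $\tilde X$, since $\tilde X(\infty)$ is terminal.
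This extended cone lifts $\tilde t$ to a functor $v:J^\rhd\to f/\pi$, and lifts $\tilde t|_J\to\tilde s$ to a map $v|_J\to u$, as required.

Now let $\phi$ be any resolution.
Certainly $\phi^*$ preserves limits.
Given $Z\to Y\xrightarrow{p}X$ in $\Psh(\cC)$, we examine the comparison map
\[ \phi^*\Pi_pZ\longrightarrow\Pi_{\phi^*p}\,\phi^*Z \]
at an object $x\in\cI$, on the fibers over a point $\xi\in X(\phi x)$.
Let $Z_\xi\to Y_\xi$ be the pullback of $Z\to Y$ along $\xi:y(\phi x)\to X$, regarded as a map in $\Psh(\cC/\phi x)$.
The first fiber is the space of sections of $Z_\xi\to Y_\xi$, the second is the space of sections of $\phi_x^*Z_\xi\to\phi_x^*Y_\xi$, and the map between them is induced by $\phi_x^*$.
But $\phi_x$ is a resolution by Lemma~\ref{lem:closure}, and it preserves terminal objects.
So $\phi_x^*$ is fully faithful by the first part, and the comparison map is an equivalence.
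\end{proof}

For a set $V$, let $\Fin(V)$ be the poset of its finite subsets, with a morphism $S\to S'$ when $S\supseteq S'$.
Thus $\emptyset$ is terminal.
It may help to think of $V$ as a supply of variables, of $S$ as a context, and of the morphisms as weakenings.

\begin{thm}\label{thm:frame}
If $\cC$ has finite limits and size at most $\kappa$, then there are a nonempty set $V$ with $|V|\le\kappa$ and a resolution $\phi:\Fin(V)\to\cC$ preserving the terminal object.
\end{thm}
\begin{proof}
We may assume that $\cC$ has at most $\kappa$ simplices.
We construct sets $\emptyset=V_0\subseteq V_1\subseteq\cdots$ of cardinality at most $\kappa$, and maps of simplicial sets $\phi_n:\Fin(V_n)\to\cC$, each extending the previous one.
Let $\phi_0$ pick out a terminal object.

Given $\phi_n$, define a \emph{problem} to consist of a partial order $J$ on some set $\{1,\dots,m\}$, a functor $s:J\to\Fin(V_n)$, and a map $\alpha:J\times\Delta^1\to\cC$ whose restriction to $J\times\{1\}$ is $\phi_ns$.
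There are at most $\kappa$ problems, since $J\times\Delta^1$ has finitely many nondegenerate simplices.
Let $J_n$ be the disjoint union of the posets $J$, with one copy for each problem, and assemble the remaining data into $s_n:J_n\to\Fin(V_n)$ and $\alpha_n:J_n\times\Delta^1\to\cC$.
Put $V_{n+1}=V_n\sqcup J_n$, and define $t_n:J_n\to\Fin(V_{n+1})$ by
\[ t_n(j)=s_n(j)\cup\{\,j'\in J_n\mid j\le j'\,\}. \]
Let $M_n\subseteq\Fin(V_{n+1})$ be the full subposet on $\Fin(V_n)$ and the image of $t_n$.
For $j,j'\in J_n$ and $S\in\Fin(V_n)$, we have
\[ t_n(j)\supseteq t_n(j')\iff j\le j',\qquad t_n(j)\supseteq S\iff s_n(j)\supseteq S,\qquad S\not\supseteq t_n(j). \]
So $M_n$ is the total category of the cocartesian fibration over $\Delta^1$ classified by $s_n$.
By the dual of~\cite[Proposition 3.2.2.7]{htt}, the natural map
\[ (J_n\times\Delta^1)\sqcup_{J_n\times\{1\}}\Fin(V_n)\longrightarrow M_n \]
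is therefore a categorical equivalence, and it lies under $\Fin(V_n)$.
Hence $\phi_n$ extends to a functor $M_n\to\cC$ that takes the transformation $t_n\to s_n$ to one equivalent to $\alpha_n$ over $\phi_ns_n$.
Let $\phi_{n+1}$ be a right Kan extension of this functor to $\Fin(V_{n+1})$.
It exists because a finite set has finitely many subsets, so that only finite limits are required.

Finally, let $V=\bigcup_nV_n$ and $\phi=\bigcup_n\phi_n$.
A functor $s$ from a finite poset to $\Fin(V)$ factors through some $\Fin(V_n)$.
Thus any map $X\to\phi s$ is a problem at stage $n$, and the restriction of $t_n\to s_n$ to the corresponding copy of $J$ is the required lift.
\end{proof}

\section{Orbit categories}\label{sec:orbits}

To make use of Theorem~\ref{thm:frame}, we must find $\Fin(V)$ inside equivariant homotopy theory.
The relevant property of the orbits $\ZZ/p$ is that any finite orbit is coprime to almost all of them, and we begin by abstracting this.

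Let $\cI$ be a small \io-category with a terminal object $1$.
For a family $(D_i)_{i\in\Lambda}$ of presheaves on $\cI$ and an object $x\in\cI$, write
\[ a(x)=\{\,i\in\Lambda\mid D_i(x)\neq\emptyset\,\}. \]
Note that $a(x)\supseteq a(x')$ whenever there is a morphism $x\to x'$.

\begin{defn}\label{defn:independent}
The family $(D_i)$ is \textbf{independent} if there is a cosieve $\cL\subseteq\cI$ containing $1$ such that:
\begin{enumerate}
\item $a(1)=\emptyset$, and $a(x)$ is finite for every $x\in\cL$.
\item For each $x\in\cL$ and all but finitely many $i$, the presheaf $yx\times D_i$ is represented by an object $x'\in\cL$ with $a(x')=a(x)\cup\{i\}$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:independent}
Suppose that $\cI$ has an independent family with $|\Lambda|\ge\kappa$, and that $\cC$ has finite limits and size at most $\kappa$.
Then there is an embedding $\Psh(\cC)\to\Psh(\cI)$ that has a left adjoint.
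\end{thm}
\begin{proof}
Let $\phi:\Fin(V)\to\cC$ be as in Theorem~\ref{thm:frame}, and choose a function $\ell:\Lambda\to V$ all of whose fibers are infinite.
Define $\psi:\cL\to\Fin(V)$ by $\psi(x)=\ell(a(x))$.
This functor preserves the terminal object, and we claim that it is a resolution.

Let $J$ be a finite poset, and let $s:J\to\cL$ and $X:J\to\Fin(V)$ satisfy $X(j)\supseteq\psi s(j)$ for all $j$.
List the elements of $\bigcup_jX(j)$ as $v_1,\dots,v_r$.
We choose $i_k\in\ell^{-1}(v_k)$ successively so that, for every $j\in J$ and $U\subseteq\{1,\dots,k\}$, the presheaf
\[ y(s(j))\times\prod_{m\in U}D_{i_m} \]
is represented by an object $x\in\cL$ with $a(x)=a(s(j))\cup\{i_m\mid m\in U\}$.
This is possible because the earlier choices produce only finitely many such objects $x$, each of which rules out only finitely many candidates for $i_k$.
Now
\[ j\longmapsto y(s(j))\times\prod_{v_m\in X(j)}D_{i_m} \]
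is a functor $J\to\Psh(\cI)$, acting by $s$ on the first factor and by projections on the second.
It is represented by a functor $t:J\to\cL$, and projection gives a map $t\to s$.
Since $\psi t(j)=\psi s(j)\cup X(j)=X(j)$, the claim is proved.

By Lemma~\ref{lem:closure}, Theorem~\ref{thm:restriction} and Lemma~\ref{lem:cosieve}, both of the functors
\[ \Psh(\cC)\xrightarrow{(\phi\psi)^*}\Psh(\cL)\xrightarrow{\;j_*\;}\Psh(\cI) \]
are embeddings, and both have left adjoints.
\end{proof}

We allow a Lie group to have any number of components, so that all discrete groups are included.
The \textbf{orbit category} $\cO_G$ has the $G$-spaces $G/H$ for closed subgroups $H$ as its objects, and mapping spaces $\Map(G/H,G/K)=(G/K)^H$.
We write $\cS_G=\Psh(\cO_G)$.
By Elmendorf's theorem~\cite{elmendorf,piacenza}, this is the genuine homotopy theory of $G$-spaces, with a $G$-space $X$ corresponding to the presheaf $G/H\mapsto X^H$.
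In particular, $\Map(1,X)=X^G$.

\begin{lem}\label{lem:characters}
If a Lie group $H$ has at least $\kappa$ open normal subgroups of prime index, then $\cO_H$ has an independent family of cardinality at least $\kappa$.
\end{lem}
\begin{proof}
Let $\Xi$ be the subgroup of $\Hom(H,\QQ/\ZZ)$ generated by the locally constant characters of prime order.
It is a direct sum of vector spaces over the fields $\mathbb{F}_p$, and it has at least $\kappa$ elements.
So $\Xi=\bigoplus_{i\in\Lambda}\langle\chi_i\rangle$, where each $\chi_i$ has prime order and $|\Lambda|\ge\kappa$.
Let $D_i$ be the finite $H$-set $H/\ker\chi_i$, and let $\cL$ consist of the finite orbits.
This is a cosieve because maps of orbits are surjective.

For $H/K\in\cL$, put $K^\perp=\{\chi\in\Xi\mid\chi(K)=0\}$.
This group is finite, since $K$ contains a normal subgroup of finite index.
We have $i\in a(H/K)$ exactly when $\chi_i\in K^\perp$, which gives condition~(1).

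For all but finitely many $i$, every element of $K^\perp$ has $i$-th coordinate zero.
Fix such an $i$.
Then $\chi_i(K)\ne0$, so $\chi_i(K)=\chi_i(H)$, as the latter has prime order.
Therefore $H/K\times D_i$ is a single orbit $H/K'$, where $K'=K\cap\ker\chi_i$.
Clearly $a(H/K')\supseteq a(H/K)\cup\{i\}$.
Conversely, suppose that $\chi_m(K')=0$ with $m\ne i$.
Since $\chi_i$ is a faithful character of the cyclic group $K/K'$, we have $\chi_m-r\chi_i\in K^\perp$ for some integer $r$.
The $i$-th coordinate of this element vanishes, so $r\chi_i=0$ and $\chi_m\in K^\perp$.
This gives condition~(2).
\end{proof}

\begin{lem}\label{lem:slice}
If $H$ is a discrete or open subgroup of a Lie group $G$, then $\cO_H\simeq\cO_G/(G/H)$.
Hence $\cS_H\simeq\cS_G/(G/H)$.
\end{lem}
\begin{proof}
Send $H/K$ to the projection $G/K\to G/H$.
Every map from an orbit to $G/H$ is isomorphic to one of these.
For closed subgroups $K,K'\le H$, the fiber of $(G/K')^K\to(G/H)^K$ over the identity coset is $(H/K')^K$, so it remains to see that this map is a Serre fibration.
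If $H$ is open, its codomain is discrete.
If $H$ is discrete, then $G/K'\to G/H$ is an equivariant covering map.
By uniqueness of lifts, a lift of a $K$-fixed homotopy that starts at $K$-fixed points remains $K$-fixed.
\end{proof}

Lastly we consider global homotopy theory~\cite{gh,rezk}.
The \textbf{global indexing category} $\Glo$ has the compact Lie groups as objects, and $\Map(K,G)$ is the space of homotopy orbits of $G$ acting by conjugation on $\Hom(K,G)$.
We write $\cS_\gl=\Psh(\Glo)$, and $\TT$ for the circle group.

\begin{lem}\label{lem:global}
The slice $\Glo/\TT$ has a countably infinite independent family.
\end{lem}
\begin{proof}
The character group $\Hom(K,\TT)$ of a compact Lie group is discrete and finitely generated, and it equals $\pi_0\Map(K,\TT)$.
So an object of $\Glo/\TT$ is given by a pair $(K,\chi)$ with $\chi$ a character.
Let $\cL$ consist of the pairs for which $\chi$ has infinite order; this is a cosieve containing $(\TT,\mathrm{id})$.
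For a prime $p$, let $D_p$ be represented by the $p$-th power map $\TT\to\TT$.
Then $a(K,\chi)$ is the set of primes $p$ such that $\chi$ is a $p$-th power in $\Hom(K,\TT)$.
By finite generation this set is finite on $\cL$, and it is empty for $(\TT,\mathrm{id})$.

Given $(K,\chi)\in\cL$ and a prime $p$, let $K'=\{(k,z)\in K\times\TT\mid\chi(k)=z^p\}$.
We claim that the square defining $K'$ is a pullback in $\Glo$.
For any compact Lie group $M$ there is a fiber sequence $\Hom(M,G)\to\Map(M,G)\to BG$, natural in $G$.
The square of classifying spaces is a homotopy pullback, since the $p$-th power map is a surjective covering.
The square of spaces $\Hom(M,-)$ is a strict pullback over a discrete space, so it is also a homotopy pullback.
This proves the claim, and so $y(K,\chi)\times D_p$ is represented by $(K',\chi')$, where $\chi'(k,z)=\chi(k)$.

The projection $K'\to K$ is surjective, so $\chi'$ has infinite order, and clearly $a(K',\chi')\supseteq a(K,\chi)\cup\{p\}$.
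Conversely, suppose that $\chi'=\theta^q$ for a prime $q\ne p$.
The kernel of $K'\to K$ has order $p$, and $\theta^q$ is trivial on it, so $\theta$ is trivial on it too.
Thus $\theta$ descends to $K$, and $q\in a(K,\chi)$.
\end{proof}

\section{Completeness}\label{sec:completeness}

\begin{thm}\label{thm:embedding}
Let $\cC$ be a locally cartesian closed \io-category of size at most $\kappa$, and let $H$ be a Lie group with at least $\kappa$ open normal subgroups of prime index.
\begin{enumerate}
\item There is an embedding $\cC\to\cS_H$.
\item If $H$ is a discrete or open subgroup of a Lie group $G$, there is an embedding $\cC\to\cS_G/(G/H)$.
\item If $\cC$ is countable, there are embeddings $\cC\to\cS_\ZZ$ and $\cC\to\cS_\gl/y\TT$.
\end{enumerate}
\end{thm}
\begin{proof}
The Yoneda functor $\cC\to\Psh(\cC)$ is an embedding by Lemma~\ref{lem:dense}.
Compose it with the embedding of Theorem~\ref{thm:independent}, using Lemmas~\ref{lem:characters}, \ref{lem:slice} and~\ref{lem:global}.
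\end{proof}

\begin{thm}\label{thm:complete}
Every countable theory $T$ has a model $F$ in $\cS_\ZZ$ such that, for each closed type $A$, the fixed-point space $F(A)^\ZZ$ is equivalent to the space of terms of $A$.
Hence $A$ has a term if and only if it has a fixed point in every model of $T$ in $\cS_\ZZ$.

In particular, type theory is complete for $\cS_\ZZ$.
It is also complete for $\cS_\gl$, and for $\cS_G$ whenever $G$ has a discrete or open subgroup with infinitely many open normal subgroups of prime index.
\end{thm}
\begin{proof}
Apply Theorem~\ref{thm:embedding} to $LT$.
For any embedding $F$ we have $\Map(1,F(A))\simeq\Map_{LT}(1,A)$, and by Theorem~\ref{thm:kapulkin} this space is nonempty exactly when $A$ has a term.
\end{proof}

Thus $\ZZ$ is a universal group of equivariance, in the following sense.

\begin{cor}
A statement that is valid in $\ZZ$-spaces is valid in every locally cartesian closed \io-category, and in particular in $G$-spaces for every $G$.\qed
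\end{cor}

\begin{rmk}\label{rmk:hott}
Theorem~\ref{thm:complete} applies to the full homotopy type theory of~\cite{hottbook}, with any countable stock of higher inductive types and further axioms.
Univalence is expressed using finite limits and dependent products, so $F$ takes each universe to a univalent family of $\ZZ$-spaces.
Such a family is classified by a monomorphism into an object classifier~\cite{gk}.
The inductive types satisfy their elimination rules with respect to these subuniverses, but they need not be the corresponding colimits of $\ZZ$-spaces.
\end{rmk}

The embedding theorem also applies to large \io-categories.

\begin{cor}\label{cor:topos}
Let $\cE$ be an \io-topos, or any presentable locally cartesian closed \io-category.
For every free abelian group $H$ of sufficiently large rank, $\cE$ is equivalent to a reflective full subcategory of $\cS_H$ that is closed under dependent products.
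\end{cor}
\begin{proof}
Choose a regular cardinal $\lambda$ such that $\cE$ is $\lambda$-presentable and its subcategory $\cC$ of $\lambda$-compact objects is closed under finite limits.
Then $\cE\to\Psh(\cC)$ is a fully faithful right adjoint, and it is an embedding by Lemma~\ref{lem:dense}.
Now apply Theorem~\ref{thm:independent} and Lemma~\ref{lem:characters}.
\end{proof}

\section{Inverse EI diagrams}\label{sec:inverse}

In the terminology of~\cite{shulman:ei}, $\cI\op$ is \textbf{inverse EI} if all endomorphisms in $\cI$ are invertible and there is no infinite sequence $\cdots\to x_2\to x_1\to x_0$ of noninvertible maps in $\cI$.
This holds for any $\infty$-groupoid, and for $\cO_G$ when $G$ is compact.
We will show that in this case $\Psh(\cI)$ knows all of arithmetic.
Since our type theory has no empty type, we let a proposition play the role of falsity, as in Friedman's translation~\cite{friedman}.

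The \textbf{arithmetic signature} has two closed types $N$ and $B$, constants $\mathsf t,\mathsf f:B$ and $0:N$, and operations $\mathsf s$, $+$ and $\cdot$ on $N$.
Writing $R$ for the type $\mathsf t=\mathsf f$, its axioms are as follows.
\begin{itemize}
\item $N$ and $B$ are sets (so that $R$ is a proposition).
\item $R$ implies that $N$ and $B$ are contractible.
\item $\mathsf s$ is injective, $\prod_{n:N}\bigl((\mathsf sn=0)\to R\bigr)$, and the usual recursion equations hold for $+$ and $\cdot$.
\item For every $P:N\to B$, if $P0=\mathsf t$ and $\prod_{n:N}\bigl((Pn=\mathsf t)\to(P(\mathsf sn)=\mathsf t)\bigr)$, then $\prod_{n:N}(Pn=\mathsf t)$.
\end{itemize}
Every sentence $\sigma$ of first-order arithmetic can be written using only equations, $\bot$, $\wedge$, $\to$ and $\forall$.
Let $\sigma^R$ be the type obtained by replacing these with identity types, $R$, products, function types and $\prod_{n:N}$, and define the statement
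\[ A_\sigma\;=\;(\sigma^R\to R)\to R. \]

\begin{lem}\label{lem:dedekind}
If $F$ is a model of the arithmetic signature in $\cS$ with $F(R)$ empty, then $F(\sigma^R)$ is nonempty if and only if $\sigma$ is true.
\end{lem}
\begin{proof}
The spaces $F(N)$ and $F(B)$ are sets, and $F(\mathsf t)\neq F(\mathsf f)$.
So every subset of $F(N)$ has a characteristic function with values in $F(B)$, and the last axiom gives induction for all subsets.
By Dedekind's theorem, $F(N)$ is $\NN$ with its usual operations.
The claim follows by induction on formulas.
\end{proof}

The usual interpretation in sets, with $N=\NN$ and $B$ a two-element set, is a model in $\cS$ of this kind.
For any $\cI$, the functor from $\cI$ to the terminal category is a resolution, so the constant presheaf functor $\cS\to\Psh(\cI)$ is lcc by Theorem~\ref{thm:restriction}.
We call the composite the \textbf{constant model}.
It takes $R$ to the initial presheaf, and does the same to $A_\sigma$ whenever $\sigma$ is false.

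\begin{thm}\label{thm:inverse}
Suppose that $\cI$ is nonempty and $\cI\op$ is inverse EI.
Then $A_\sigma$ is valid in $\Psh(\cI)$ if and only if $\sigma$ is true.
Hence the set of statements valid in $\Psh(\cI)$ is not arithmetically definable, and type theory is not complete for $\Psh(\cI)$.
The same is true of the statements valid for all members of any nonempty class of such $\cI$.
\end{thm}
\begin{proof}
If $\sigma$ is false, the constant model refutes $A_\sigma$.
So suppose that $\sigma$ is true.
The projection $\cI/X\to\cI$ is conservative for any presheaf $X$, so $(\cI/X)\op$ is again inverse EI.
It therefore suffices to consider a model $F$ in $\Psh(\cI)$ itself.

The presheaves $U=F(R)$ and $W=F(\sigma^R\to R)$ are sieves, and $F(A_\sigma)$ has a section exactly when $W\subseteq U$.
Suppose that this fails.
By well-foundedness there is an object $x\in W\setminus U$ that receives no noninvertible map from an object of $W\setminus U$.
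Let $F_x$ be the model in $\Psh(\cI/x)$ obtained by pulling back to $yx$.
If $u:x'\to x$ is noninvertible, then $x'\in W$ because $W$ is a sieve, and hence $x'\in U$.
By the second axiom, $F_x(N)$ and $F_x(B)$ are contractible at $u$.

Let $\cL\subseteq\cI/x$ consist of the invertible maps.
These are the terminal objects, so $\Psh(\cL)\simeq\cS$.
Moreover $\cL$ is a cosieve: if $u:x'\to x$ has a section $e$, then the endomorphism $eu$ is invertible, and hence so is $u$.
By Lemma~\ref{lem:cosieve}, $F_x(N)$ and $F_x(B)$ lie in the image of the embedding $j_*:\cS\to\Psh(\cI/x)$.
All types are built from $N$ and $B$ by the type formers, so $F_x\simeq j_*F'$ for a model $F'$ in $\cS$.
Now $F'(R)=U(x)$ is empty, while $F'(\sigma^R\to R)=W(x)$ is nonempty.
So $F'(\sigma^R)$ is empty, contradicting Lemma~\ref{lem:dedekind}.

The remaining claims follow from Tarski's theorem on the undefinability of truth, since $\sigma\mapsto A_\sigma$ is computable and does not depend on $\cI$.
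\end{proof}

The same statements show that the choice of type formers in Theorem~\ref{thm:complete} is forced.

\begin{thm}\label{thm:empty}
Let $G$ be any Lie group.
Then $\sigma$ is true if and only if $F(A_\sigma)$ has a section for every model $F$ of the arithmetic signature in a slice of $\cS_G$ such that $F(R)$ is initial.
\end{thm}
\begin{proof}
If $\sigma$ is false, use the constant model.
If $\sigma$ is true and $F$ is such a model in $\cS_G/X$, we must show that the sieve $F(\sigma^R\to R)$ on $\cO_G/X$ is empty.
If not, it contains some map $G/e\to X$, since the free orbit maps to every orbit.
Pulling back along this map gives a model in $\cS_G/(G/e)$, which is equivalent to $\cS$ by Lemma~\ref{lem:slice}.
In this model $R$ is empty and $\sigma^R\to R$ is nonempty, contradicting Lemma~\ref{lem:dedekind}.
\end{proof}

Consequently, if we add an empty type $\mathbf0$ and insist that it denote the initial object, then the axiom $R\to\mathbf0$ makes validity in $\cS_G$ non-arithmetical.
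The same goes for the standard booleans, natural numbers or object classifiers, since an empty type can be defined from each of these.

We can now decide completeness for most groups.

\begin{thm}\label{thm:dichotomy}
Let $G$ be a Lie group whose group of components $\pi_0G$ either is locally finite or has an element of infinite order.
The following are equivalent.
\begin{enumerate}
\item Every countable locally cartesian closed \io-category embeds in a slice of $\cS_G$.
\item Type theory is complete for $\cS_G$.
\item The statements valid in $\cS_G$ are recursively enumerable.
\item $\cO_G\op$ is not inverse EI.
\item $G$ has an infinite strictly descending chain of closed subgroups.
\end{enumerate}
\end{thm}
\begin{proof}
The implication (1)$\Rightarrow$(2) is proved as in Theorem~\ref{thm:complete}, (2)$\Rightarrow$(3) is clear, and (3)$\Rightarrow$(4) follows from Theorem~\ref{thm:inverse}.
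A noninvertible map $G/K\to G/H$ exhibits a conjugate of $K$ as a proper subgroup of $H$.
So an infinite sequence of such maps, or a single noninvertible endomorphism, yields a strictly descending chain.
This gives (4)$\Rightarrow$(5).

For (5)$\Rightarrow$(1), by Theorem~\ref{thm:embedding} it suffices to find a discrete or open subgroup with infinitely many open normal subgroups of prime index.
If the identity component $G_0$ is not compact, then it has a closed subgroup isomorphic to $\RR$~\cite[Theorem 6]{iwasawa}, and hence a discrete subgroup isomorphic to $\ZZ$.
If $\pi_0G$ has an element of infinite order, then any lift of it generates a discrete copy of $\ZZ$.

In the remaining case, $G_0$ is compact and $\pi_0G$ is locally finite.
Let $(H_n)$ be a chain as in~(5).
The groups $H_n\cap G_0$ are eventually constant, as one sees by comparing first their dimensions and then their numbers of components.
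So the images of the $H_n$ in $\pi_0G$ are eventually strictly descending.
By the theorem of \v{S}unkov, Kegel and Wehrfritz~\cite[Theorem 5.8]{kw}, a locally finite group whose abelian subgroups satisfy the descending chain condition satisfies it itself.
Thus $\pi_0G$ has an abelian torsion subgroup that fails the descending chain condition.
Such a group contains an infinite direct sum of cyclic groups of prime order~\cite[Theorem 25.1]{fuchs}.
The preimage of this direct sum in $G$ is the desired open subgroup.
\end{proof}

\begin{cor}\label{cor:lie}
If $G$ is a Lie group with finitely many components, then type theory is complete for $G$-spaces if and only if $G$ is not compact.
If $G$ is a discrete group that is linear, soluble or locally finite, then type theory is complete for $G$-spaces if and only if the subgroups of $G$ fail the descending chain condition.
\end{cor}
\begin{proof}
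In the first case, the preceding proof shows that~(5) holds exactly when $G_0$ is not compact.
In the second, recall that linear or soluble torsion groups are locally finite.
\end{proof}

Theorem~\ref{thm:dichotomy} leaves out only the groups for which $\pi_0G$ is a torsion group that is not locally finite.
Theorems~\ref{thm:complete} and~\ref{thm:inverse} each apply to some of these, but I do not have a criterion that covers them all.

\section{Examples}\label{sec:examples}

We finish by unwinding the model of Theorem~\ref{thm:complete}, and by exhibiting small statements that separate the homotopy theories considered above.
The countermodels below take values in presheaves of sets, so they are provided by the ordinary semantics of extensional type theory.

\subsection{The universal model}

For $H=\ZZ$, the independent family of Lemma~\ref{lem:characters} consists of the orbits $\ZZ/p$, and $a(\ZZ/n)$ is the set of prime factors of $n$.
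The function $\ell$ assigns a variable to each prime, using every variable infinitely often.
Each $n\ge1$ thus determines a context $\Gamma_n=\phi\psi(\ZZ/n)$, and for a closed type $A$ we have
\[ F(A)^{n\ZZ}\simeq\Map_{LT}(\Gamma_n,A), \]
while the underlying space of $F(A)$ is contractible.
In other words, a type becomes a contractible space equipped with a homeomorphism.
Its fixed points are the closed terms, and its points of period dividing $n$ are the terms that may use hypotheses named by the prime factors of $n$.

\subsection{Homotopy actions}\label{sec:borel}

Consider the signature with two propositions $P$ and $Q$, and the statement
\[ ((P\to Q)\to P)\to P. \]
The subterminal objects of any slice of $\cS$ form a Boolean algebra.
So this statement is valid in $\cS/BG$, the homotopy theory of spaces with a homotopy action of $G$.
It is not provable, because in genuine $C_2$-spaces we can take $P=EC_2$ and $Q=\emptyset$.
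The statement then denotes $EC_2$, which has a homotopy fixed point but no fixed point.
L\"auchli's semantics does not meet this problem, because without identity types one cannot require $P$ to be a proposition.

\subsection{Descending chains}

Now take a type $A$, a proposition $R$, and propositions $P(a)$ for $a:A$, with the axiom that $R$ implies each $P(a)$.
Consider the following form of the double negation shift:
\[ \Bigl(\tprod_{a:A}\bigl((P(a)\to R)\to R\bigr)\Bigr)\to\Bigl(\bigl(\tprod_{a:A}P(a)\bigr)\to R\Bigr)\to R. \]

This is valid in $\Psh(\cI)$ whenever $\cI\op$ is inverse EI.
Indeed, suppose that $x$ is minimal among the objects at which both hypotheses hold and $R$ fails.
Then $R$, and hence every $P(a)$, holds strictly below $x$.
If some $P(a)$ with $a\in A(x)$ failed at $x$, then $P(a)\to R$ would hold at $x$, and the first hypothesis would give $R$.
So $\prod_aP(a)$ holds at $x$, and now the second hypothesis gives $R$, a contradiction.
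In particular, the statement holds in $G$-spaces for every compact Lie group $G$.

Nevertheless it is not provable, and $\ZZ$-spaces show why.
Let $A$ be $\NN$ with the trivial action.
Let $R$ be the real line with the translation action, which as a sieve consists of the free orbit alone.
Let $P(n)$ be the sieve of orbits $\ZZ/K$ with $K\subseteq2^n\ZZ$.
Every nonzero subgroup of $\ZZ$ meets $2^n\ZZ$ nontrivially, so $P(n)\to R$ is equal to $R$.
Since $\bigcap_n2^n\ZZ=0$, the product $\prod_nP(n)$ is also equal to $R$.
Thus both hypotheses hold, and the whole statement denotes the real line, on which translation has no fixed point.
By Theorem~\ref{thm:complete}, every unprovable statement can be refuted in this way, by a homeomorphism without fixed points.

\end{document}
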